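# On a Triple Product Formula for the Ikeda–Yamana Lift for the Unitary Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be a CM extension ramified at some finite place, and let $n$ be odd. Let $\mathrm I_n(f)$ and $\mathrm I_n(g)$ be the Ikeda–Yamana lifts to $U(n,n)$ of two Hilbert eigenforms of level one and the same weight. A Hilbert–Maass cusp form $\phi$ of level one has a square-integrable lift $\mathrm I_n(\phi)$ of the same type. We express $|\langle \mathrm I_n(\phi)\mathrm I_n(f),\mathrm I_n(g)\rangle|^2$ by triple product and adjoint $L$-values. This is a form of Watson's formula in arbitrarily large rank. We also obtain a Rankin–Selberg integral for $\mathrm{GL}_2\times \mathrm{GL}_2\times \mathrm{GL}_n$.

**Keywords:** automorphic forms, triple product $L$-functions, periods, lifting, Siegel series.

## 1. Introduction

Two periods of a modular form have proved especially useful: its Petersson norm, and its integral against two other forms. On $\mathrm{GL}_2$ the first is an adjoint $L$-value. The square of the second is a central triple product $L$-value, by the work of Harris and Kudla [HK], Watson [W] and Ichino [Ich]. Watson's formula links the distribution of mass of modular forms to subconvexity, and it is an ingredient of the theorem of Holowinsky and Soundararajan [HS].

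In higher degree much less is known about the second period. For Siegel modular forms, Jääsaari, Lester and Saha [JLS] name the lack of an analogue of Watson's formula as a main obstacle, and they remark that none is expected. Katsurada and Kim [KK] computed the integral of two Duke–Imamoglu–Ikeda lifts against a degenerate Eisenstein series. We show that for Hermitian lifts there is a formula of Watson's type in every odd degree.

Let $F$ be a totally real field, $E/F$ a quadratic CM extension, and $\varepsilon$ its quadratic character. Throughout, $n=2m+1$, and **$E/F$ is ramified at some finite place**. The last condition is automatic when $[F:\mathbb Q]$ is odd. Let $f$ be a holomorphic Hilbert cusp eigenform of level one, weight $\kappa=(\kappa_v)$ and trivial central character. Ikeda [Ike2], for $F=\mathbb Q$, and Yamana [Y] constructed a holomorphic cusp form $\mathrm I_n(f)$ on $G_n=U(n,n)$. Its norm was predicted by Ikeda. Put $|\kappa|=\sum_v\kappa_v$.

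**Theorem** (Katsurada [K] for $F=\mathbb Q$, Higashitani [Hig])**.** *There is a constant $c$, depending only on $n$ and $E/F$, such that*
$$\langle \mathrm I_n(f),\mathrm I_n(f)\rangle=c\,2^{-n|\kappa|}\prod_{i=1}^n\Lambda(i,f,\mathrm{Ad}\otimes\varepsilon^{i-1}).\tag{1.1}$$

Let $\phi$ be a Hilbert–Maass cusp eigenform of level one, weight zero and trivial central character, with Laplace eigenvalues $\frac14+t_v^2$. In Section 3.2 we define its lift $\mathrm I_n(\phi)$ as a residue of an Eisenstein series. It is a square-integrable spherical eigenform on $G_n$, with standard $L$-function $\prod_{j=-m}^mL(s+j,\phi_E)$, where $\phi_E$ is the base change to $E$. Put
$$\Pi_m(t)=\prod_{i=1}^m\prod_{l=1}^i\Bigl(\bigl(l-\tfrac12\bigr)^2+t^2\Bigr).$$

**Main Theorem.** *There is a constant $C>0$, depending only on $n$ and $E/F$, with the following property. For all holomorphic eigenforms $f,g$ as above of the same weight, and all $\phi$ as above,*
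$$\frac{|\langle \mathrm I_n(\phi)\mathrm I_n(f),\mathrm I_n(g)\rangle|^2}{\prod_{h=f,g,\phi}\langle \mathrm I_n(h),\mathrm I_n(h)\rangle}
=C\prod_{v\mid\infty}\Pi_m(t_v)^2\;
\frac{\Lambda(\frac12,f\times g\times\phi\otimes\varepsilon^m)\prod_{j=1}^m\Lambda(j+\frac12,f\times g\times\phi\otimes\varepsilon^{m-j})^2}{\prod_{h=f,g,\phi}\prod_{i=1}^n\Lambda(i,h,\mathrm{Ad}\otimes\varepsilon^{i-1})}.$$
*In particular, the period is nonzero if and only if $L(\frac12,f\times g\times\phi\otimes\varepsilon^m)\neq0$.*

For $n=1$ this is Watson's formula. The case $f=g$ gives the exact rate at which the mass of $\mathrm I_n(f)$ equidistributes against $\mathrm I_n(\phi)$. Put $N\kappa=\prod_v\kappa_v$.

**Corollary 1.1.** *For fixed $n$, $E/F$ and $\phi$, and varying $f$,*
$$\left|\frac{\langle \mathrm I_n(\phi)\mathrm I_n(f),\mathrm I_n(f)\rangle}{\langle \mathrm I_n(f),\mathrm I_n(f)\rangle}\right|^2\asymp(N\kappa)^{-(n^2+1)/2}\,\frac{L(\frac12,f\times f\times\phi\otimes\varepsilon^m)}{L(1,f,\mathrm{Ad})^2}.$$

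The convexity bound and the standard lower bound for $L(1,f,\mathrm{Ad})$ show that the ratio on the left is $O((N\kappa)^{-(n^2-1)/4+\delta})$ for every $\delta>0$. Improving this exponent is equivalent to subconvexity, as it is in degree one.

The Rankin–Selberg integral in [K] and [Hig] uses a degenerate Eisenstein series. Our method allows cuspidal data.

**Theorem 1.2.** *Let $\sigma$ be a unitary cuspidal representation of $\mathrm{GL}_n(\mathbb A_F)$ whose base change to $E$ contains an everywhere spherical vector $\varphi\ne0$. Each $\sigma_v$ is then a principal series. Suppose that its $n$ characters have the same sign when $v$ is real, and that exactly $m$ of them are ramified when $v$ is finite and ramified in $E$. Let $E(s,\varphi)$ be the spherical Eisenstein series on $G_n$ obtained from $\varphi\,|\det|_E^s$ by normalized induction. Then*
$$\langle E(s,\varphi)\mathrm I_n(f),\mathrm I_n(g)\rangle=c(\varphi)\,2^{-n|\kappa|}\,\frac{\Lambda(s+\frac12,f\times g\times\sigma)\,\Lambda(2s,\sigma,\wedge^2\otimes\varepsilon)}{\Lambda(2s+1,\sigma,\mathrm{Sym}^2)},$$
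*where $c(\varphi)\neq0$ is independent of $f$, $g$ and $s$.*

The analytic continuation of $\Lambda(s,f\times g\times\sigma)$ is known by Ramakrishnan's theorem [R]; the new point is the integral.

The Main Theorem has limits. We do not evaluate $C$. We also do not treat three holomorphic lifts, or an arbitrary cusp form in place of $\mathrm I_n(\phi)$, because the proof uses that $\mathrm I_n(\phi)$ is a residue.

The main new step is Theorem 5.1. It computes the full spherical transform of a product of two Siegel series at every finite place, including the ramified dyadic ones. The local formulas of [K] and [Hig] are its restriction to a line. Its proof combines functional equations with a bound on degrees, an idea that goes back to Casselman and Shalika [CS] and was applied to Hermitian forms by Hironaka [Hir]. Katsurada uses a related argument in one variable. Computing a period of a residual form through an Eisenstein series goes back to Jacquet and Rallis [JR]. We also rely on the factorization of unitary periods [LO, FLO] and on Ichino's formula.

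Section 2 collects facts on spherical functions and on periods for general linear groups. Section 3 describes the two kinds of lifts. Section 4 unfolds the Rankin–Selberg integral, and Section 5 computes its local factors. Section 6 proves the results above and compares them with earlier work.

### Notation

We write $\mathbb A$ for the adeles of $F$ and $[H]=H(F)\backslash H(\mathbb A)$. Global measures are Tamagawa measures. The character $\psi$ is the standard additive character of $F\backslash\mathbb A$. We write $N$ for the norm of $E/F$, and $|\cdot|_E=|N(\cdot)|$. At a finite place $v$, the rings of integers are $\mathcal O_v$ and $\mathcal O_{E_v}$, the residue field of $F_v$ has $q_v$ elements, and $\mathfrak f_v$ is the conductor exponent of $\varepsilon_v$.

The symbol $L$ denotes a finite Euler product. The symbol $\Lambda=\prod_v\Lambda_v$ denotes the $L$-function completed by the usual gamma factors and by the following conductor factors. For a finite place $v$ and a character $\eta=\varepsilon_v^a|\cdot|^z$, with $a\in\{0,1\}$, put
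$$\Lambda_v(s,\eta)=q_v^{a\mathfrak f_v(s+z)/2}L_v(s,\eta).$$
Every parameter that occurs at a finite place is a sum of such characters, and $\Lambda_v$ is then the corresponding product.

We write $X\doteq Y$ if $X=cY$ for a nonzero constant $c$ that depends only on $n$ and $E/F$, and on the place and the exponents $a\in\{0,1\}$ when these are present. Thus $c$ never depends on weights, Satake parameters or complex variables.

## 2. Preliminaries

### 2.1 The group $U(n,n)$ and Hermitian matrices

Let $G_n$ be the unitary group of $\begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix}$. Let $\mathrm{Her}_r$ be the space of Hermitian matrices of size $r$, and write $T[A]=A^*TA$. A superscript $+$ means positive definite at all real places. Put
$$\mathbf m(A)=\begin{pmatrix}A&0\\0&(A^*)^{-1}\end{pmatrix},\qquad \mathbf n(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix}.$$

We use the maximal compact subgroup $K=\prod K_v$ of [Y] and [Hig]. At a finite place it consists of the elements whose diagonal blocks are integral and whose upper and lower blocks have entries in $\mathfrak d_F^{-1}\mathcal O_{E_v}$ and $\mathfrak d_F\mathcal O_{E_v}$. Here $\mathfrak d_F$ is the different of $F$. Conjugation by a similitude that centralizes all $\mathbf m(A)$ reduces local statements to the case where $K_v=G_n(F_v)\cap\mathrm{GL}_{2n}(\mathcal O_{E_v})$ and $\psi_v$ has conductor $\mathcal O_v$.

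The adjoint group of $G_1$ is $\mathrm{PGL}_2$, and $\mathbf m(a)$ maps to $\mathrm{diag}(Na,1)$. We regard functions on $[\mathrm{PGL}_2]$ as functions on $[G_1]$. Then
$$\int_{[G_1]}\Phi\doteq\int_{[\mathrm{PGL}_2]}\Phi\cdot(1+\varepsilon\circ\det).\tag{2.1}$$

By Landherr's theorem, the sets $T[\mathrm{GL}_r(\mathbb A_E)]$, with $T$ running over the classes in $\mathrm{Her}_r(F)^+$, partition the set of invertible $S\in\mathrm{Her}_r(\mathbb A)^+$ with $\varepsilon(\det S)=1$. On each of them the quotient of Tamagawa measures is the restriction of a single product measure $d^*S$. Its local factors are multiples of $|\det S|^{-r}dS$.

### 2.2 Spherical functions and unitary periods

Fix a place and omit it from the notation. For $T\in\mathrm{Her}_r$ with nonzero leading minors $d_1,\dots,d_r$, put $t_i(T)=d_i/d_{i-1}$, where $d_0=1$. For $\nu=(\nu_1,\dots,\nu_r)$ with $\nu_i=\varepsilon^{a_i}|\cdot|^{z_i}$, put
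$$p_\nu(T)=\prod_{i=1}^r(\nu_i\varepsilon^{r-i})(t_i)\,|t_i|^{i-(r+1)/2},\qquad \omega_\nu(T)=\int p_\nu(T[k])\,dk.$$
The integral is over the standard maximal compact subgroup of $\mathrm{GL}_r(E)$. At a real place we only consider $T>0$. Define
$$c(\eta)=\frac{\Lambda(0,\eta\varepsilon)}{\Lambda(1,\eta)},\qquad \omega_\nu^\natural=\mathrm{const}\cdot\omega_\nu\Big/\prod_{i<j}c(\nu_i/\nu_j).$$
The constant is $1$ at finite ramified places, and elsewhere it is chosen so that $\omega^\natural_\nu(1_r)=1$. At a real place,
$$c(|\cdot|^z)=1,\qquad c(\varepsilon|\cdot|^z)=2\pi/z,\tag{2.2}$$
and we use $\omega_\nu^\natural$ only when all $a_i$ are equal.

**Lemma 2.1.** *At a finite place, let $T\in\mathrm{Her}_2$ be nondegenerate. Then $\omega^\natural_{(\nu_1,\nu_2)}(T)$ is a Laurent polynomial in $q^{-z_1/2}$ and $q^{-z_2/2}$. Moreover $\omega^\natural_{(\nu_2,\nu_1)}\doteq\omega^\natural_{(\nu_1,\nu_2)}$ as functions of $T$.*

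*Proof.* Put $\chi=\nu_1/\nu_2$, $\eta=\chi\varepsilon$ and $x=q^{z_2-z_1}$. Let $Q(u)=T[u]$ on $E^2$, and let
$$Z(\eta)=\int_{\mathcal O_E^2}\eta(Q(u))\,|Q(u)|^{-1}du.$$
Writing $u$ as a multiple of a primitive vector gives
$$\nu_2(\det T)\,|\det T|^{1/2}Z(\eta)\doteq L(1,\chi)L(1,\eta)\,\omega_\nu(T).\tag{2.3}$$

The quaternary form $Q$ has square discriminant, and its Weil index is $\gamma_Q=\varepsilon(-\det T)$. Let $Q^*$ be the dual form. By the functional equation for quadratic forms [RS], the Fourier transform of $\eta(Q)|Q|^{-1}$ is
$$\pm\gamma_Q\,|\det Q|^{-1/2}\,\gamma(0,\eta,\psi)^{-1}\gamma(1,\eta,\psi)^{-1}\,\eta^{-1}(Q^*)\,|Q^*|^{-1}.$$
(One expands $\eta(Q)|Q|^{-1}$ in the functions $\psi(bQ)$ and applies Tate's functional equation twice.)

Use the pairing $\psi(\mathrm{tr}_{E/F}(\delta^{-1}(u_1w_2-u_2w_1)))$, where $\delta$ generates the different of $E/F$. Then $\mathcal O_E^2$ is self-dual, $Q^*=Q/(N\delta\cdot\det T)$ and $|\det Q|^{1/2}\doteq|\det T|$. Hence
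$$\frac{\nu_2(\det T)Z(\eta)}{L(0,\eta)L(1,\eta)}\doteq x^{\pm\mathfrak f}\,\frac{\nu_1(\det T)Z(\eta^{-1})}{L(0,\eta^{-1})L(1,\eta^{-1})},$$
with the sign $+$ if $\eta$ is unramified and $-$ otherwise. By (2.3) and the definition of $c(\chi)$, this is the asserted symmetry.

The map $Q$ is a submersion on the compact set of primitive vectors. So $\omega_\nu(T)$ is a Tate integral, and $\omega_\nu(T)/L(0,\eta)$ is a Laurent polynomial. Thus $\omega^\natural_\nu(T)$ can have poles only on $|x|=q$. By the symmetry it can have poles only on $|x|=q^{-1}$. Therefore it has none. ∎

For general $r$ the function $\omega_\nu^\natural(T)$ is again a Laurent polynomial; see the remark after Theorem 5.1. We need $r>2$ only for Theorem 1.2.

**Proposition 2.2** ([LO], [O], [FLO])**.** *Let $\sigma$ be a unitary cuspidal representation of $\mathrm{GL}_r(\mathbb A)$ whose base change is cuspidal and contains an everywhere spherical vector $\varphi\neq0$. Let $\sigma_v$ be induced from the characters $\nu_v$, and assume that these have the same sign when $v$ is real. Then there is a number $p(\varphi)\neq0$ such that*
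$$\int_{[U(T)]}\varphi(uA)\,du=p(\varphi)\prod_v\omega^\natural_{\nu_v}(T[A_v])$$
*for all $T\in\mathrm{Her}_r(F)^+$ and $A\in\mathrm{GL}_r(\mathbb A_E)$. For the spherical vector $\phi_E$ in the base change of $\phi$,*
$$\frac{|p(\phi_E)|^2}{\langle\phi_E,\phi_E\rangle}\doteq\frac{\Lambda(1,\phi,\mathrm{Ad}\otimes\varepsilon)}{\Lambda(1,\phi,\mathrm{Ad})}.\tag{2.4}$$

We indicate how this is read off from the references. By [FLO] the period is a product of local functionals on the Whittaker model. For a principal series, the local functional composed with the Jacquet integral is a constant times $\prod_{i<j}\gamma(0,\varepsilon\nu_i/\nu_j,\psi)$ times the open period [O, FLO]. On the spherical vector the open period is a multiple of $\omega_\nu$. By the Casselman–Shalika formula, the value on the normalized Whittaker function is therefore a constant times $L_v(1,\sigma\times\tilde\sigma\otimes\varepsilon)\,\omega_\nu^\natural$. The resulting identity (2.4) is the main formula of [LO]. The base change of $\phi$ is cuspidal, because a real component of $\phi$ is not isomorphic to its twist by the sign character.

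### 2.3 Trilinear periods on $\mathrm{PGL}_2$

Let $\pi_f,\pi_g,\pi_\phi$ be the representations generated by $f,g,\phi$. The first two are tempered [B]. Write $\pi_{\phi,v}=\mu_v\times\mu_v^{-1}$.

A vector $\xi\in\pi_{f,v}\otimes\bar\pi_{g,v}$ is a function $\xi(t,t')$ in the Kirillov models. We call it *invariant* if it is fixed by the diagonal action of $K_v\cap\mathrm{SL}_2(F_v)$. For such a vector put
$$\Psi_v(\xi,\eta)=\int_{F_v^\times}\xi(t,t)\,\eta(t)|t|^{-1/2}d^\times t,\qquad l_v(\eta)=\frac{\Lambda_v(\frac12,f\times g\otimes\eta)}{\Lambda_v(1,\eta^2)},\qquad\Psi_v^\natural=\frac{\Psi_v}{l_v}.$$
This is Jacquet's local Rankin–Selberg integral against the section of $\eta\times\eta^{-1}$ that equals $1$ on $K_v\cap \mathrm{SL}_2(F_v)$. At a finite place, $L_v(1,\eta^2)$ times this section is the Godement section of the self-dual function $1_{\mathcal O_v^2}$. So the local functional equation [J, §14] gives:

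**(2.5)** *At a finite place, $\Psi_v^\natural(\xi,\varepsilon^a|\cdot|^z)$ is a Laurent polynomial in $q^{-z}$, unchanged by $z\mapsto-z$.*

At a real place, let $\xi^0$ be the tensor square of the function $t^{\kappa_v/2}e^{-2\pi t}$ on $t>0$. For $\eta=\varepsilon^a|\cdot|^z$ we have
$$\Psi_v(\xi^0,\eta)=(4\pi)^{-(z+\kappa_v-1/2)}\,\Gamma(z+\kappa_v-\tfrac12)=2^{-\kappa_v-1}l_v(\eta).\tag{2.6}$$

A pure tensor $\otimes_v\xi_v$ defines a function on $[\mathrm{PGL}_2]^2$ by its Fourier expansion. Let $\Xi$ be the restriction of this function to the diagonal.

**Proposition 2.3.** *For $b=0,1$ there is a number $P_b$ such that*
$$\int_{[\mathrm{PGL}_2]}\Xi\cdot\phi\cdot\varepsilon^b\circ\det=P_b\prod_v\Psi_v^\natural(\xi_v,\mu_v\varepsilon_v^b)$$
*whenever all $\xi_v$ are invariant. Moreover*
$$\frac{|P_b|^2}{\langle\phi,\phi\rangle}\doteq\frac{\Lambda(\frac12,f\times g\times\phi\otimes\varepsilon^b)}{\Lambda(1,\phi,\mathrm{Ad})}.\tag{2.7}$$

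*Proof.* The first assertion is the uniqueness of local trilinear forms [P, Lo].

For the second, put $\eta=\mu_v\varepsilon_v^b$. By [MV, Lemma 3.4.2], the local integral of matrix coefficients in Ichino's formula [Ich] equals $\zeta_v(1)\Psi_v(\xi,\eta)\Psi_v(\bar\xi,\eta^{-1})$, up to the normalization of measures. The lemma is stated for unitary $\eta$. Both sides are holomorphic for $|\mathrm{Re}\,z|<\frac12$, so it holds for our $\eta$.

Express the norms in $\pi_f$ and $\pi_g$ by their Kirillov models. This cancels the adjoint $L$-values of $f$ and $g$ in Ichino's formula. Since $L_v(1,\phi,\mathrm{Ad})=\zeta_v(1)L_v(1,\eta^2)L_v(1,\eta^{-2})$, the formula becomes
$$\Bigl|\int\Xi\,\phi\,\varepsilon^b\circ\det\Bigr|^2\doteq\langle\phi,\phi\rangle\,\frac{\Lambda(\frac12,f\times g\times\phi\otimes\varepsilon^b)}{\Lambda(1,\phi,\mathrm{Ad})}\prod_v\Psi_v^\natural(\xi_v,\eta)\,\Psi_v^\natural(\bar\xi_v,\eta^{-1}).$$
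Take $\xi_v=\xi^0$ at the real places. Each $\eta$ is unitary or real, so by (2.5) and (2.6) each local factor is $|\Psi_v^\natural(\xi_v,\eta)|^2$. We can choose the $\xi_v$ so that these factors are nonzero, because the section generates $\eta\times\eta^{-1}$. This proves (2.7). ∎

## 3. Ikeda–Yamana Lifts and Main Theorem

### 3.1 The Ikeda–Yamana lift

For a finite place $v$, let $\widetilde F_v(T;X)$ be the normalized Siegel series of a nondegenerate $T\in\mathrm{Her}_n(F_v)$; see [Ike2] or [Hig, §2.3]. It is a real Laurent polynomial, symmetric in $X$ and $X^{-1}$. It depends only on the $\mathrm{GL}_n(\mathcal O_{E_v})$-class of $T$, and it vanishes unless $T$ is semi-integral. A semi-integral matrix satisfies
$$\mathrm{ord}\,d_r\geq-\lfloor r/2\rfloor\mathfrak f_v\qquad(1\le r\le n),\tag{3.1}$$
and $\widetilde F_v(T;X)=1$ when $\mathrm{ord}\det T=-m\mathfrak f_v$. This value of $\mathrm{ord}\det T$ is attained.

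Let $\alpha_v^{\pm1}$ be the Satake parameters of $f$. Put
$$w_{f,v}(T)=\begin{cases}|\det T|^{n/2}\widetilde F_v(T;\alpha_v)&v\text{ finite},\\(\det T)^{(\kappa_v+n-1)/2}e^{-2\pi\,\mathrm{tr}\,T}&v\text{ real},\ T>0,\end{cases}$$
and $w_{f,v}(T)=0$ for the other $T$ at a real place. The lift is the cusp form with
$$\mathrm I_n(f)(\mathbf n(z)\mathbf m(A))=\sum_{T\in\mathrm{Her}_n(F)^+}\psi(\mathrm{tr}\,Tz)\prod_vw_{f,v}(T[A_v]).$$
It transforms under $K$ by a character that depends only on $\kappa$. Hence
$$\mathcal F=\mathrm I_n(f)\,\overline{\mathrm I_n(g)}$$
is right $K$-invariant and rapidly decreasing.

Let $P'$ be the standard parabolic subgroup with Levi factor $\mathrm{GL}_{n-1}(E)\times G_1$. For a nondegenerate $S\in\mathrm{Her}_{n-1}(F_v)$ put
$$T(S,x,t)=(S\perp t)\left[\begin{pmatrix}1_{n-1}&x\\0&1\end{pmatrix}\right],$$
$$\xi_{S,v}(t,t')=|tt'\det S|^{-m}\int_{E_v^{n-1}}w_{f,v}(T(S,x,t))\,w_{g,v}(T(S,x,t'))\,dx.$$

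**Proposition 3.1.** *The function $\xi_{S,v}$ is an invariant vector of $\pi_{f,v}\otimes\bar\pi_{g,v}$. For adelic $S$, let $\Xi_S$ be attached to $\otimes_v\xi_{S_v,v}$ as in Section 2.3. Then the constant term of $\mathcal F$ along $P'$ is*
$$\mathcal F_{P'}(A,y)\doteq\delta_{P'}^{1/2}(A)\sum_{S\in\mathrm{Her}_{n-1}(F)^+}\Xi_{S[A]}(y)\qquad(A\in\mathrm{GL}_{n-1}(\mathbb A_E),\ y\in G_1(\mathbb A)).$$

*Proof.* This is a consequence of the theta decomposition on which the construction of the lift rests; see [Ike1], [Ike2, §6] and [Y, §10].

Let $U$ be the unipotent radical of $P'$. Its center is $\mathrm{Her}_{n-1}$. Since $n-1$ is even, we can form the Weil representation $\rho_S$ of $U\rtimes G_1$ with the trivial splitting character. The $S$-th Fourier–Jacobi coefficient of the right translate of $\mathrm I_n(f)$ by $A$ is a finite sum $\sum_\lambda\theta_\lambda(uy)f_\lambda(y)$. Here $\lambda=\otimes\lambda_v$ runs over an orthonormal basis of the Schwartz functions on $\mathbb A_E^{n-1}$ that are Gaussian at infinity and are fixed by $U\cap A_vK_vA_v^{-1}$ at each finite place.

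Let $W_{T,v}$ denote the local factors of the $T$-th Fourier coefficient of $\mathrm I_n(f)$. The $t$-th Fourier coefficient of $f_\lambda$ is the product of the integrals
$$|t|_v^{-m}\int_{E_v^{n-1}}W_{S\perp t,v}\Bigl(\mathbf m\begin{pmatrix}1&x\\0&1\end{pmatrix}A_vy_v\Bigr)\,\overline{\rho_S(y_v)\lambda_v(x)}\,dx.$$
At a finite place, $W_{T,v}$ is a normalized Jacquet integral for a degenerate principal series. By the computation in [Ike1], the displayed integral is then the value at $\mathrm{diag}(t,1)y_v$ of a Whittaker function of $\pi_{f,v}$. At a real place it is a multiple of the Whittaker function of weight $\kappa_v$. So $f_\lambda$ is a pure tensor in $\pi_f$, and likewise $g_\lambda$ is a pure tensor in $\pi_g$.

By the orthogonality of theta functions, $S$ contributes $\sum_\lambda f_\lambda\bar g_\lambda$ to $\mathcal F_{P'}$. By Parseval's identity and the substitution $x\mapsto A_vx$, we have $\sum_\lambda f_\lambda\otimes\bar g_\lambda\doteq|\det A|_E^{(n+1)/2}\otimes_v\xi_{S[A_v],v}$. The scalar is $\delta_{P'}^{1/2}(A)$. Each local tensor is invariant, because $K_v\cap G_1$ acts unitarily on the span of the $\lambda_v$. The local part of this argument applies to every nondegenerate $S\in\mathrm{Her}_{n-1}(F_v)$. ∎

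### 3.2 The lift of a Maass form

Let $P$ be the standard parabolic subgroup of $G_n$ with Levi factor $\mathrm{GL}_2(E)^m\times G_1$. We write elements of the Levi factor as $(A_m,\dots,A_1,y)$. For $s=(s_m,\dots,s_1)$, let $E(s)$ be the Eisenstein series formed from the right $K$-invariant section whose restriction to the Levi factor is
$$\delta_P^{1/2}\cdot\phi(y)\prod_{j=1}^m\phi_E(A_j)\,|\det A_j|_E^{s_j}.$$
Put $s_0=0$ and $s_{-j}=-s_j$. Let $\theta(s)=\prod_{j=1}^m(s_j-s_{j-1})$ and $s^0=(m,\dots,2,1)$. We define
$$\mathrm I_n(\phi)=\lim_{s\to s^0}\theta(s-s^0)\,E(s).$$
The parabolic subgroup and the exponent are those that Yamana uses to define the local components of his lift. We abbreviate
$$\mathsf a(l)=\Lambda(l,\phi,\mathrm{Ad}\otimes\varepsilon^{l-1}),\qquad\mathsf b(l)=\Lambda(l,\phi,\mathrm{Ad}\otimes\varepsilon^{l}).$$

**Proposition 3.2.** *The limit exists and is square-integrable, and*
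$$\langle \mathrm I_n(\phi),\mathrm I_n(\phi)\rangle\doteq\langle\phi,\phi\rangle\,\langle\phi_E,\phi_E\rangle^m\prod_{i=1}^m\frac{\mathsf a(1)\,\mathsf b(1)}{\mathsf a(2i)\,\mathsf a(2i+1)}.$$

*Proof.* The constant term of $E(s)$ along $P$ is a sum over the signed permutations $w$ of $s$. The form $\phi_E$ changes at most by a sign under $A\mapsto(A^*)^{-1}$. So, by the Gindikin–Karpelevich formula, the intertwining operator for $w=-1$ acts, up to a sign and a constant, by
$$M(s)=\prod_{i=1}^m\Biggl[\frac{\Lambda(2s_i,\phi,\mathrm{Ad})\,\Lambda(2s_i,\varepsilon)}{\Lambda(2s_i+1,\phi,\mathrm{Ad})\,\Lambda(2s_i+1,\varepsilon)}\prod_{|j|<i}\frac{\Lambda(s_i-s_j,\phi_E\times\phi_E)}{\Lambda(s_i-s_j+1,\phi_E\times\phi_E)}\Biggr].$$
For any other $w$ it acts by the subproduct over the roots inverted by $w$.

Near $s^0$ the only poles are simple ones along $s_i-s_{i-1}=1$. These belong to the simple roots, and only $w=-1$ inverts all of them. The singularities of a cuspidal Eisenstein series are those of its constant term [MW, IV.1]. Hence $\theta(s-s^0)E(s)$ is holomorphic near $s^0$, and its value at $s^0$ has the single exponent $-s^0$. By Langlands' criterion this value is square-integrable.

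Let $M^*=\lim_{s\to s^0}\theta(s-s^0)M(s)$. Apply Langlands' formula for the inner product of truncated cuspidal Eisenstein series [A, §4], and take the residue in the second variable. It expresses the inner product of $E(s)$, truncated at $\mathsf T$, with $\mathrm I_n(\phi)$ as a sum over $w$ of multiples of
$$e^{\langle ws-s^0,\mathsf T\rangle}\big/\theta(ws-s^0).$$
Multiply by $\theta(s-s^0)$ and let $s\to s^0$. The term $w=1$ gives a fixed constant times $\pm M^*\langle\phi,\phi\rangle\langle\phi_E,\phi_E\rangle^m$. The other terms give polynomials in $\mathsf T$ times $e^{\langle ws^0-s^0,\mathsf T\rangle}$. They tend to $0$ as $\mathsf T\to\infty$, because $s^0$ is regular and dominant.

Finally, the product over $j$ in $M^*$ telescopes, and
$$M^*\doteq\prod_{i=1}^m\frac{\mathsf b(2i)}{\mathsf a(2i+1)}\cdot\frac{\mathsf a(1)\mathsf b(1)}{\mathsf a(2i)\mathsf b(2i)}.\qquad∎$$

### 3.3 Main Theorem

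In view of (1.1), the Main Theorem is equivalent to the following statement.

**Theorem 3.3.** *We have*
$$\frac{|\langle \mathrm I_n(\phi)\mathrm I_n(f),\mathrm I_n(g)\rangle|^2}{\langle \mathrm I_n(\phi),\mathrm I_n(\phi)\rangle}\doteq4^{-n|\kappa|}\prod_{v\mid\infty}\Pi_m(t_v)^2\,\frac{\Lambda(\frac12,f\times g\times\phi\otimes\varepsilon^m)\prod_{j=1}^m\Lambda(j+\frac12,f\times g\times\phi\otimes\varepsilon^{m-j})^2}{\mathsf a(1)\,\mathsf a(2)\cdots\mathsf a(n)}.$$

## 4. Rankin–Selberg Integrals

Put
$$\mathcal R(s)=\int_{[G_n]}\mathcal F\cdot E(s).$$
Since $\mathcal F$ is rapidly decreasing, $\mathcal R(s)$ is meromorphic and
$$\langle \mathrm I_n(\phi)\mathrm I_n(f),\mathrm I_n(g)\rangle=\lim_{s\to s^0}\theta(s-s^0)\,\mathcal R(s).\tag{4.1}$$

We first define the local integrals. Let $V\subset\mathrm{GL}_{n-1}(E)$ be the group of block upper unipotent matrices with $2\times2$ blocks. Outside a set of measure zero, $S\in\mathrm{Her}_{n-1}$ can be written uniquely as $(S_m\perp\dots\perp S_1)[u]$ with $S_j\in\mathrm{Her}_2$ and $u\in V$. Split $\nu=(\nu_1,\dots,\nu_n)$ into pairs $\nu^{(m)},\dots,\nu^{(1)}$ followed by $\nu_n$. Let $\chi_j$ be the ratio of the first member of $\nu^{(j)}$ to the second. Define
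$$Z_v(\nu)=\int_{\mathrm{Her}_{n-1}(F_v)}\Psi_v^\natural(\xi_{S,v},\nu_n)\prod_{j=1}^m\omega^\natural_{\varepsilon\nu^{(j)}}(S_j)\,|\det S_j|^{m+1-2j}\,d^*S,$$
$$J_v(\nu)=\int_{\mathrm{Her}_n(F_v)}h_v(T)\,p_\nu(T)\,d^*T,\qquad h_v(T)=|\det T|^{-n/2}w_{f,v}(T)\,w_{g,v}(T).$$

At a finite place we read both integrals as formal series. For $J_v$ we split the domain according to the valuations of the $t_i(T)$. For $Z_v$ we split it according to the valuations of the $\det S_j$. Each piece of $Z_v$ is a Laurent polynomial, by Lemma 2.1 and (2.5). It can therefore be evaluated at any $\nu$.

**Lemma 4.1.** *We have $J_v(\nu)\doteq l_v(\nu_n)\prod_{j=1}^mc_v(\chi_j)\cdot Z_v(\nu)$.*

*Proof.* Let $\nu'=(\nu_1,\dots,\nu_{n-1})$. For $T=T(S,x,t)$ we have
$$d^*T\doteq|\det S|\,|t|^{1-n}\,d^*S\,dx\,d^\times t,\qquad p_\nu(T)=p_{\varepsilon\nu'}(S)\,|\det S|^{-1/2}\,\nu_n(t)\,|t|^m.$$
Hence
$$J_v(\nu)\doteq\int\Psi_v(\xi_{S,v},\nu_n)\,p_{\varepsilon\nu'}(S)\,d^*S.\tag{4.2}$$
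Moreover $p_{\varepsilon\nu'}(S)=\prod_jp_{\varepsilon\nu^{(j)}}(S_j)|\det S_j|^{m+1-2j}$. The vector $\xi_{S,v}$ is unchanged by $S\mapsto S[k]$ for $k$ in the maximal compact subgroup of $\mathrm{GL}_2(E_v)^m$. Averaging over $k$ replaces each $p_{\varepsilon\nu^{(j)}}$ by $\omega_{\varepsilon\nu^{(j)}}$. ∎

For $b=(b_m,\dots,b_0)\in\{0,1\}^{m+1}$ define $\nu_v(b,s)$ by
$$\nu^{(j)}=\bigl(\mu_v\varepsilon_v^{b_j}|\cdot|^{s_j},\ \mu_v^{-1}\varepsilon_v^{b_j}|\cdot|^{s_j}\bigr),\qquad\nu_n=\mu_v\varepsilon_v^{b_0}.$$
At finite places with $\mathfrak f_v=0$ we scale the measure so that the piece of $Z_v$ on which all $\det S_j$ are units equals $1$.

**Proposition 4.2.** *For $\mathrm{Re}\,s$ deep in the positive chamber,*
$$\mathcal R(s)\doteq p(\phi_E)^m\sum_bP_{b_0}\prod_vZ_v(\nu_v(b,s)).$$

*Proof.* Unfolding the Eisenstein series gives
$$\mathcal R(s)\doteq\int_{[\mathrm{GL}_2(E)]^m\times[G_1]}\delta_P^{-1/2}\,\mathcal F_P(A,y)\,\phi(y)\prod_j\phi_E(A_j)|\det A_j|_E^{s_j}\,dA\,dy,$$
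where $A=(A_m,\dots,A_1)$. To compute $\mathcal F_P$, integrate the formula of Proposition 3.1 over $[V]$. Every positive definite matrix has a unique block decomposition, so the integral unfolds to $V(\mathbb A)$. With $\delta_V(A)=\prod_j|\det A_j|_E^{2(2j-m-1)}$ we get
$$\delta_P^{-1/2}\mathcal F_P(A,y)\doteq\delta_V^{1/2}(A)\sum_{S_m,\dots,S_1\in\mathrm{Her}_2(F)^+}\int_{V(\mathbb A)}\Xi_{(S_m[A_m]\perp\dots\perp S_1[A_1])[u]}(y)\,du.$$
All interchanges are justified. Indeed $\phi$ and $\phi_E$ are bounded, $\Xi_S\geq0$ when $f=g$, and the general case follows by the Cauchy–Schwarz inequality.

By (2.1) and Proposition 2.3, the integral over $y$ replaces $\Xi_S$ by
$$\sum_{b_0}P_{b_0}\prod_v\Psi_v^\natural(\xi_{S_v,v},\mu_v\varepsilon_v^{b_0}).$$

Next split the sum over $S_j$ into $\mathrm{GL}_2(E)$-orbits, and unfold the integral over $A_j$. The inner integral is a unitary period, which is given by Proposition 2.2. By Section 2.1 the outer integrals combine into one integral over the invertible $S_j\in\mathrm{Her}_2(\mathbb A)^+$, against
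$$p(\phi_E)\,\frac{1+\varepsilon(\det S_j)}2\,|\det S_j|^{s_j}\prod_v\omega^\natural_{(\mu_v,\mu_v^{-1})}(S_{j,v})=\frac{p(\phi_E)}2\sum_{b_j}\prod_v\omega^\natural_{\varepsilon\nu^{(j)}}(S_{j,v}).$$

Finally $d^*S\doteq\prod_j|\det S_j|^{2(2j-m-1)}d^*S_j\,du$, which produces the powers of $|\det S_j|$ in $Z_v$. Collect terms according to the ideals generated by the $\det S_j$. The asserted identity then holds term by term. The Euler products converge by Lemma 4.1 and Theorem 5.1 below. ∎

## 5. Local Computation

We fix a place and omit it from the notation. Let $\nu_i=\varepsilon^{a_i}|\cdot|^{z_i}$ with $a=(a_i)\in\{0,1\}^n$, and put $|a|=\sum a_i$. Define
$$C(\nu)=\prod_{i=1}^nl(\nu_i)\prod_{i<j}c(\nu_i/\nu_j)\,c(\nu_i\nu_j).$$
This product has the shape of a Gindikin–Karpelevich product for a root system of type $D_{n+2}$.

### 5.1 Finite places

**Theorem 5.1.** *At a finite place, $J(\nu)\doteq C(\nu)$ if $\mathfrak f=0$ or $|a|=m$. Otherwise $J(\nu)=0$.*

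*Proof.* Put $x_i=q^{-z_i}$. Let $\mathcal A$ be the ring of formal series in the monomials $x^e$, $e\in(\frac12\mathbb Z)^n$, in which all the partial sums $e_1+\dots+e_r$ are bounded below. By (3.1), $J(\nu)$ is an element $J_a$ of $\mathcal A$. Expanding the $L$-factors as geometric series makes $C(\nu)$ a unit $C_a$ of $\mathcal A$. Put $B_a=J_a/C_a$.

Let $W$ be the group of signed permutations. It acts on the exponents $e$, and it acts on $a$ through the underlying permutation. We claim:

**(5.1)** *For $w\in W$, the coefficient of $x^{we}$ in $B_{wa}$ is a nonzero multiple of the coefficient of $x^e$ in $B_a$. The multiplier is independent of $e$, $f$ and $g$.*

It is enough to treat the simple reflections. These are $w_i=(i,i+1)$ for $i<n$, and $w_n\colon z_n\mapsto-z_n$. Group the monomials according to their partial sums with $r\neq i$, and call the groups *slices*. The reflection $w_i$ preserves each slice.

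Let $\gamma_i$ be the factor $c(\nu_i/\nu_{i+1})$ of $C_a$ if $i<n$, and the factor $l(\nu_n)$ if $i=n$. Every other factor of $C_a$ is a monomial times a power series in one of $x_j$, $x_j/x_k$, $x_jx_k$ with $j<k$. That variable has a positive partial sum for some $r\neq i$. So each slice of $\gamma_i/C_a$ is a finite sum. Since $w_i$ permutes these other factors, it carries $\gamma_i/C_a$ to the corresponding series for $w_ia$.

It therefore suffices to show that each slice of $J_a/\gamma_i$ is a finite sum, and that $w_i$ carries it to a fixed multiple of the corresponding slice for $w_ia$.

*Step 1: the case $i<n$.* A slice of $J_a$ is the integral over the semi-integral $T$ with prescribed $\mathrm{ord}\,d_r$ for all $r\neq i$. This set is compact. It is stable under $T\mapsto T[1_{i-1}\oplus k\oplus1_{n-i-1}]$ for $k\in\mathrm{GL}_2(\mathcal O_E)$.

Let $T'\in\mathrm{Her}_2$ be the Schur complement of the leading block of size $i-1$ in the leading block of size $i+1$. The substitution replaces $T'$ by $T'[k]$. It does not change $h(T)$, or $t_r(T)$ for $r\neq i,i+1$. Also $p_\nu(T)$ is $p_{(\nu_i,\nu_{i+1})}(T')$ times a factor that is unchanged by the substitution and does not involve $\nu_i$ or $\nu_{i+1}$.

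Average over $k$. The matrix $T'$ runs through finitely many classes. So the slice of $J_a/\gamma_i$ is a finite linear combination of values $\omega^\natural_{(\nu_i,\nu_{i+1})}(T')$, with coefficients that do not involve $\nu_i$ or $\nu_{i+1}$. Lemma 2.1 gives what we need.

*Step 2: the case $i=n$.* A slice of $J_a$ is the integral (4.2) over the semi-integral $S$ whose leading minors have prescribed valuations. These $S$ fall into finitely many classes. So the slice of $J_a/\gamma_n$ is a finite linear combination of values $\Psi^\natural(\xi_S,\nu_n)$, with coefficients that do not involve $\nu_n$. Now (2.5) gives what we need. This proves (5.1).

*Step 3: degrees.* By (3.1), every monomial of $J_a$ has total degree at least $-m\mathfrak f$. The lowest total degrees of the factors of $C_a$ are as follows.

| factor | lowest total degree |
|---|---|
| $c(\nu_i/\nu_j)$ | $0$ |
| $c(\nu_i\nu_j)$ with $a_i\neq a_j$ | $\mathfrak f$ |
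| $c(\nu_i\nu_j)$ with $a_i=a_j$ | $-\mathfrak f$ |
| $l(\nu_i)$ | $-2a_i\mathfrak f$ |

The inverse of each factor has the opposite lowest degree. With $r=|a|$, the degrees in the table add up to
$$\mathfrak f\Bigl[r(n-r)-\tbinom r2-\tbinom{n-r}2-2r\Bigr]=-m\mathfrak f-2\mathfrak f(m-r)^2.$$
Hence every monomial of $B_a$ has total degree at least $2\mathfrak f(m-|a|)^2$.

Suppose that $x^e$ occurs in $B_a$. By (5.1) we may change the signs of the $e_i$ at will, so
$$-\sum_i|e_i|\geq2\mathfrak f(m-|a|)^2.$$
This forces $e=0$ and $\mathfrak f(m-|a|)=0$. So $B_a$ is a constant, and it vanishes unless $\mathfrak f=0$ or $|a|=m$.

*Step 4: the constant.* If $\mathfrak f=0$, the constant term of $C_a$ is $1$. The constant term of $J_a$ is the volume of the set of integral $T$ whose leading minors are units.

If $\mathfrak f>0$ and $|a|=m$, then by (5.1) we may assume that $a_i\equiv n-i\pmod 2$. The function $p_\nu$ then involves only absolute values. The part of $J_a$ of degree $-m\mathfrak f$ is an integral over a nonempty open set on which both Siegel series equal $1$. It is therefore nonzero and independent of $f$ and $g$. The same is true of the part of $C_a$ of this degree.

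In both cases $B_a$ is a nonzero constant independent of $f$ and $g$. ∎

*Remark.* Step 1 also applies when $h$ is replaced by the characteristic function of one class in $\mathrm{Her}_r$. It shows that the exponents of $\omega_\nu^\natural(T)$ are permuted when $\nu$ is permuted. Their sum is fixed and $e_1$ is bounded below, so $\omega^\natural_\nu(T)$ is a Laurent polynomial. For $\mathfrak f=0$ and $T=1_r$ it is constant, which justifies the normalization in Section 2.2.

### 5.2 Real places

**Proposition 5.2.** *At a real place, for $\mathrm{Re}\,z_i>\frac12-\kappa_v$,*
$$J(\nu)\doteq2^{-n\kappa_v}\prod_{i=1}^nl(\nu_i)\doteq2^{-n\kappa_v}\,C(\nu)\prod_{i<j,\ a_i\neq a_j}(z_i^2-z_j^2).$$

*Proof.* The gamma integral of the Hermitian cone is
$$\int_{T>0}e^{-4\pi\,\mathrm{tr}\,T}\prod_it_i(T)^{\lambda_i}\,d^*T\doteq\prod_i(4\pi)^{-\lambda_i}\,\Gamma(\lambda_i-i+1).$$
Take $\lambda_i=z_i+\kappa_v+i-\frac32$ and use (2.6). This gives the first identity. The second follows from (2.2). ∎

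## 6. The Triple Product Formula for the Ikeda–Yamana Lift

### 6.1 Proof of the Main Theorem

*Proof of Theorem 3.3.* Insert Lemma 4.1, Theorem 5.1 and Proposition 5.2 into Proposition 4.2. At the finite places with $\mathfrak f_v=0$ the implied constant in $Z_v$ is $1$, by our normalization. Since some finite place ramifies, only those $b$ with
$$b_0+2(b_1+\dots+b_m)=m\tag{6.1}$$
contribute. Put $b_{-j}=b_j$. For such $b$,
$$\prod_vZ_v(\nu_v(b,s))\doteq2^{-n|\kappa|}\Delta_b(s)\prod_{i=1}^m\Biggl[\frac{\Lambda(s_i+\frac12,f\times g\times\phi\otimes\varepsilon^{b_i})\,\Lambda(2s_i,\varepsilon)}{\Lambda(2s_i+1,\phi,\mathrm{Ad})}\prod_{|j|<i}\frac{\Lambda(s_i-s_j,\phi\times\phi\otimes\varepsilon^{b_i+b_j+1})}{\Lambda(s_i-s_j+1,\phi\times\phi\otimes\varepsilon^{b_i+b_j})}\Biggr].$$
Here $\Delta_b$ is the product over the real places of the polynomials in Proposition 5.2. The first fraction collects the factors of $C(\nu)$ that involve only the pair $\nu^{(i)}$, apart from $c(\chi_i)$. The factor with index $j$ collects those that involve $\nu^{(i)}$ and $\nu^{(|j|)}$, or $\nu^{(i)}$ and $\nu_n$ when $j=0$.

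Near $s^0$ the denominators are holomorphic and nonzero. The only possible poles are simple ones along $s_i-s_{i-1}=1$, and such a pole is present exactly when $b_i\neq b_{i-1}$. So a term survives in (4.1) only if the $b_j$ alternate. Of the two alternating sequences, only $b_j\equiv m-j\pmod2$ satisfies (6.1).

Take this $b$ and $s=s^0$. The factor with index $j$ is, up to a constant, $\mathsf a(i-j)/\mathsf a(i-j+1)$, where for $i-j=1$ we have taken the residue. The product over $|j|<i$ telescopes to $\mathsf a(1)/\mathsf a(2i)$.

At a real place the exponents of $\nu^{(i)}$ are $i\pm\sqrt{-1}\,t_v$, and that of $\nu_n$ is $\sqrt{-1}\,t_v$. Each $j$ with $|j|<i$ and $l=i-j$ odd contributes $l^2(l^2+4t_v^2)$ to $\Delta_b(s^0)$. Here $l$ takes the values $1,3,\dots,2i-1$. Hence $\Delta_b(s^0)\doteq\prod_{v\mid\infty}\Pi_m(t_v)$.

With $b_0\equiv m\pmod 2$, we obtain
$$\langle \mathrm I_n(\phi)\mathrm I_n(f),\mathrm I_n(g)\rangle\doteq2^{-n|\kappa|}\,P_{b_0}\,p(\phi_E)^m\prod_{v\mid\infty}\Pi_m(t_v)\prod_{i=1}^m\frac{\mathsf a(1)\,\Lambda(i+\frac12,f\times g\times\phi\otimes\varepsilon^{m-i})}{\mathsf a(2i)\,\mathsf a(2i+1)}.$$

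Take the square of the absolute value and divide by the formula of Proposition 3.2. All the $L$-values and the numbers $\Pi_m(t_v)$ are real. By (2.7), $|P_{b_0}|^2/\langle\phi,\phi\rangle$ gives the central value divided by $\mathsf a(1)$. By (2.4), the adjoint $L$-values with index $i$ combine to
$$\frac{\mathsf b(1)}{\mathsf a(1)}\cdot\frac{\mathsf a(1)^2}{\mathsf a(2i)^2\,\mathsf a(2i+1)^2}\cdot\frac{\mathsf a(2i)\,\mathsf a(2i+1)}{\mathsf a(1)\,\mathsf b(1)}=\frac1{\mathsf a(2i)\,\mathsf a(2i+1)}.$$
This proves Theorem 3.3. ∎

The formula of the Main Theorem follows on dividing by (1.1) for $f$ and for $g$. For $j\geq1$ the values at $j+\frac12$ are given by absolutely convergent Euler products, so they are nonzero. Also $\Pi_m(t_v)\neq0$, since $\frac14+t_v^2>0$. This gives the last assertion of the Main Theorem.

*Proof of Corollary 1.1.* The values $L(j+\frac12,f\times f\times\phi\otimes\varepsilon^{m-j})$ for $j\geq1$, and $L(i,f,\mathrm{Ad}\otimes\varepsilon^{i-1})$ for $i\geq2$, are bounded above and below independently of $f$. At a real place the powers of $2\pi$ that depend on $\kappa_v$ cancel. The remaining dependence on $\kappa_v$ is
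$$\frac{\prod_{j=-m}^m\prod_\pm\Gamma(\kappa_v+|j|-\frac12\pm\sqrt{-1}\,t_v)}{\prod_{i=1}^n\Gamma(\kappa_v+i-1)^2}\asymp\kappa_v^{\,2m^2-1-n(n-1)}=\kappa_v^{-(n^2+1)/2},$$
by Stirling's formula. ∎

*Proof of Theorem 1.2.* The base change of $\sigma$ is cuspidal because $n$ is odd. The constant term of $\mathcal F$ along the Siegel parabolic subgroup takes the value
$$|\det A|_E^{n/2}\sum_{T\in\mathrm{Her}_n(F)^+}\prod_vh_v(T[A_v])$$
at $\mathbf m(A)$. Unfold as in Proposition 4.2, using Proposition 2.2 with $r=n$. This gives
$$\langle E(s,\varphi)\mathrm I_n(f),\mathrm I_n(g)\rangle\doteq p(\varphi)\sum_{b=0,1}\prod_v\int h_v(T)\,\omega^\natural_{\nu_v}(T)\,d^*T,$$
where $\sigma_v\otimes\varepsilon_v^b|\cdot|^s$ is induced from $\nu_v$.

The function $h_v$ is invariant under the maximal compact subgroup. So the local integral is $J_v(\nu)/\prod_{i<j}c_v(\nu_i/\nu_j)$, up to a constant. For $b=1$ we have $|a|=m+1$ at the ramified finite places, and the term vanishes by Theorem 5.1. For $b=0$, Theorem 5.1 and Proposition 5.2 give the local factor
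$$\prod_il_v(\nu_i)\prod_{i<j}c_v(\nu_i\nu_j)=\frac{\Lambda_v(s+\frac12,f\times g\times\sigma)\,\Lambda_v(2s,\sigma,\wedge^2\otimes\varepsilon)}{\Lambda_v(2s+1,\sigma,\mathrm{Sym}^2)},$$
multiplied by $2^{-n\kappa_v}$ when $v$ is real. ∎

### 6.2 Comparison with Previous Work

Take $\nu_i=\varepsilon^{n-i}|\cdot|^{s+m+1-i}$ in Theorem 5.1, with $\mathrm{Re}\,s$ large. Then $|a|=m$ and $p_\nu(T)=|\det T|^s$, and the series converge absolutely. The factors $c(\nu_i/\nu_j)$ are nonzero constants, and the factors $c(\nu_i\nu_j)$ telescope. Let $\beta_v^{\pm1}$ be the Satake parameters of $g$. At every finite place we obtain
$$\int\widetilde F_v(T;\alpha_v)\,\widetilde F_v(T;\beta_v)\,|\det T|^{s+n/2}\,d^*T\doteq\prod_{i=1}^n\frac{\Lambda_v(s+i-\frac n2,f\times g\otimes\varepsilon^{i-1})}{\Lambda_v(2s+i,\varepsilon^{i-1})}.$$

These are the Euler factors of the Rankin–Selberg series in [K] and [Hig], where they are found by means of local densities. The companion integral twisted by $\varepsilon(\det T)$ has $|a|=m+1$ and vanishes at the ramified places. Put $f=g$, use Proposition 5.2 at the real places, and take the residue of the Siegel Eisenstein series at $s=n/2$. This gives (1.1) again, without the value of its constant. So the proof of the Main Theorem does not depend on those computations.
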